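\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\bx}{\boxtimes}
\newcommand{\bigdot}{{\bullet}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
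\newtheorem{warning}[theorem]{Warning}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Smash Product is the Only Monoidal Structure on Spectra with Nonzero Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Every abelian group can be assembled from copies of $\Z$ by forming colimits. For this reason, a monoidal structure on abelian groups which has unit $\Z$ and distributes over colimits has no room to differ from the tensor product. The sphere spectrum $S$ plays the same role in the $\infty$-category $\Sp$ of spectra. Let $\bx$ be a monoidal structure on $\Sp$, and consider the following conditions:
\begin{itemize}
\item[$(1)$] The unit object is a sphere $S^n$. Equivalently, the colimit-preserving functor $\Sp \to \Sp$ which sends $S$ to the unit is an equivalence.
\item[$(2)$] The functors $X \bx \bigdot$ and $\bigdot \bx X$ preserve small colimits, for every spectrum $X$.
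\end{itemize}
Lurie proved in \cite[Corollary 4.2.6]{DAG2} that, under these conditions, $\bx$ is equivalent to the smash product, and the space of equivalences is contractible. Condition $(2)$ drives the proof: it makes $(\Sp, \bx)$ an algebra in the $\infty$-category of presentable stable $\infty$-categories, whose unit is $\Sp$. Without $(2)$ it is not clear how to compute even $(S \oplus S) \bx (S \oplus S)$, and the values of $\bx$ on infinite spectra appear to be unrelated to its values on finite ones.

In this paper we show that $(2)$ can be dropped altogether, and that $(1)$ can be weakened as far as possible. Our main result (Theorem \ref{main}) is the following:
\begin{itemize}
\item[$(\ast)$] {\it Every monoidal structure on $\Sp$ whose unit is nonzero is equivalent to the smash product, and the space of equivalences is contractible. The same holds for $E_k$-monoidal structures, for all $1 \leq k \leq \infty$.}
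\end{itemize}
Nothing is assumed about the functor $\bx$: it need not be additive, exact, or accessible. The one remaining hypothesis is necessary, since the direct sum is a monoidal structure with unit $0$.

The proof has three stages. In \S \ref{secexact} we show that $\bx$ is exact in each variable. The point is that the suspension of the unit $U$ is invertible for formal reasons. In \S \ref{seccount} we show that $\bx$ preserves countable coproducts. Here the key step is to construct a ``diagonal'' pairing $V \bx V \to U$, where $V$ is a countable coproduct of copies of $U$. The obstruction to its existence is a phantom map into an object which receives no nonzero phantom maps. Once we have the pairing, associativity turns any failure of continuity into a map from $S$ to a coproduct with infinitely many nonzero components. In \S \ref{secunique} we deduce that $U$ is a sphere and pass to coproducts of arbitrary size, with no assumption about measurable cardinals. At that point $(1)$ and $(2)$ hold, and Lurie's theorem applies.

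Much of the argument is valid for modules over a ring spectrum. For example, if $R$ is $MU$, $KU$, a Lubin-Tate spectrum, $\Z$, or any field, then every monoidal structure on the $\infty$-category of $R$-modules with unit $R$ preserves colimits in each variable (Theorem \ref{modules}). The part of the argument concerning coproducts needs only a triangulated category (Theorem \ref{allsums}).

Uniqueness theorems for tensor products have a long history. Closed structures on abelian groups were classified by Foltz, Lair and Kelly \cite{FLK}, and closed symmetric structures on module categories were studied by Hovey \cite{hovey}. Shipley \cite{shipley} proved the uniqueness of the smash product among monoidal model categories. The symmetric form of Lurie's theorem is in \cite[Corollary 4.8.2.19]{HA}, and Gepner, Groth and Nikolaus \cite{GGN} extended it to other universal constructions. All of these results assume that the product commutes with colimits, just as the axioms of \cite{HPS} assume that it is exact and commutes with coproducts. We know of no earlier uniqueness theorem for the smash product which does without such an assumption. Several of our tools are borrowed, and we indicate their origins as they appear.

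\subsection*{Notation and Terminology}

We follow the conventions of \cite{HA} for $\infty$-categories. The symbol $\otimes$ always denotes the smash product, while $\bx$ denotes the monoidal structure under investigation and $U$ denotes its unit. We write $[X,Y]$ for the group of maps in a homotopy category or triangulated category, and equations between morphisms are understood there. Associativity and unit constraints are omitted, and in an expression like $f \bx X$ the letter $X$ stands for $\id_X$. The {\it reverse} of $\bx$ is the monoidal structure $(X,Y) \mapsto Y \bx X$. All of our hypotheses are invariant under reversal, so it is enough to prove statements about ``each variable'' for one of the two.

A monoidal structure on a triangulated category is {\it exact} if there are isomorphisms $\Sigma X \bx Y \simeq \Sigma(X \bx Y) \simeq X \bx \Sigma Y$, natural in both variables, which make all of the functors $X \bx \bigdot$ and $\bigdot \bx Y$ exact (and in particular additive).

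Let $\calT$ be a triangulated category with small coproducts. Idempotents split in $\calT$. An object $G$ is a {\it compact generator} if $[G, \bigdot]$ preserves coproducts and the functors $[\Sigma^n G, \bigdot]$ jointly detect zero objects. In this case $\calT$ satisfies Brown representability and has products, its compact objects form the thick subcategory generated by $G$, and no proper localizing subcategory contains $G$; see \cite{neeman}.

We use the following known facts about spectra.
\begin{itemize}
\item[$(S1)$] The construction $K \mapsto \bigdot \otimes K$ identifies $\Sp$ with the $\infty$-category of colimit-preserving endofunctors of $\Sp$ \cite[Corollary 1.4.4.6]{HA}. Since $\Sp$ is the Ind-completion of finite spectra, any exact functor $\Phi: \Sp \to \Sp$ therefore satisfies $\Phi(F) \simeq F \otimes \Phi(S)$ for finite $F$.
\item[$(S2)$] If $\Phi: \Sp \to \Sp$ is exact, then evaluation at $S$ is a homotopy equivalence $\Map(\id, \Phi) \to \Map(S, \Phi(S))$. This follows from Yoneda's lemma, because composition with $\Omega^{\infty} = \Map(S, \bigdot)$ is fully faithful on exact functors \cite[Corollary 1.4.2.23]{HA}.
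\item[$(S3)$] A spectrum which is invertible for $\otimes$ is a sphere $S^n$ \cite{HMS}.
\item[$(S4)$] A thick subcategory of finite $p$-local spectra which contains an object with nonzero rational homology contains $S_{(p)}$. This is part of the thick subcategory theorem \cite[Theorem 7]{HS}.
\item[$(S5)$] The groups $\pi_n S$ are finitely generated (Serre). A bounded below spectrum $X$ is finite if $\bigoplus_n H_n(X;\Z)$ is finitely generated.
\end{itemize}

\section{Exactness}\label{secexact}

The basic observation of this section is that tensoring with a dualizable object preserves colimits in {\em any} monoidal $\infty$-category. In \S \ref{subsusp} we apply this to the object $\Sigma U$, and deduce that $\bx$ is exact when $U$ is a generator. In \S \ref{subspectra} we apply it to $U \oplus U$ as well, in order to treat an arbitrary nonzero unit in $\Sp$.

\subsection{The Suspension of the Unit}\label{subsusp}

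\begin{definition}
A monoidal structure on a stable $\infty$-category is {\it reduced} if $X \bx 0 \simeq 0 \simeq 0 \bx X$ for every object $X$.
\end{definition}

\begin{proposition}\label{invert}
Let $\calC$ be a presentable stable $\infty$-category with a reduced monoidal structure. Then the object $\Sigma U$ is invertible, with inverse $\Omega U$.
\end{proposition}

The proof uses some standard comparison maps.

\begin{notation}\label{assembly}
Let $F$ be a functor between stable $\infty$-categories which preserves zero objects. Applying $F$ to the pushout square defining $\Sigma X$ gives a natural map $\sigma_F(X): \Sigma F(X) \to F(\Sigma X)$. These maps are natural in $F$, and they satisfy $\sigma_{\id} = \id$ and $\sigma_{GF}(X) = G(\sigma_F(X)) \circ \sigma_G(FX)$. The functor $F$ is exact if and only if $\sigma_F$ is an equivalence \cite[Proposition 1.4.2.13]{HA}.

For a reduced monoidal structure, the functors $\bigdot \bx Y$ and $X \bx \bigdot$ yield maps
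$$ a_{X,Y}: \Sigma(X \bx Y) \to \Sigma X \bx Y, \qquad b_{X,Y}: \Sigma(X \bx Y) \to X \bx \Sigma Y.$$
These are natural transformations of functors $\calC \times \calC \to \calC$. We have $a_{X,U} = \id$, $b_{U,Y} = \id$, and
\begin{equation}\label{chain}
a_{X, Y \bx Z} = (a_{X,Y} \bx Z) \circ a_{X \bx Y, Z}, \qquad b_{X \bx Y, Z} = (X \bx b_{Y,Z}) \circ b_{X, Y \bx Z}.
\end{equation}
\end{notation}

\begin{proof}[Proof of Proposition \ref{invert}]
Put $P = \Sigma U$ and $L = \Omega U$, and fix an identification $\Sigma L \simeq U$. Define maps $c: U \to P \bx L$ and $e: L \bx P \to U$ by the formulas
$$ c = a_{U,L}, \qquad \Sigma e = a_{L,P}.$$
Let $\theta = (P \bx e)(c \bx P): P \to P$. By (\ref{chain}) and the naturality of $a$,
$$ \theta \circ \Sigma e = (P \bx e) \circ a_{U, L \bx P} = a_{U,U} \circ \Sigma e = \Sigma e.$$
Let $F$ be the functor $\Sigma(L \bx \bigdot)$, so that $a_{L,\bigdot}$ is a natural transformation $F \to \id$. The naturality of $\sigma$ in the functor gives $a_{L,P} \circ \sigma_F(U) = \Sigma a_{L,U}$, which is an equivalence. Thus $\Sigma e$ has a section, and $\theta = \id_P$.

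This is one of the two triangle identities for a duality. We obtain the other by splitting an idempotent, a device due to Par\'{e} (see \cite[\S IV.1, Exercise 4]{maclane}). Let $t = (e \bx L)(L \bx c): L \to L$. Then $(P \bx t)c = (\theta \bx L)c = c$, and therefore
$$t^2 = (e \bx L)(L \bx P \bx t)(L \bx c) = t.$$
Choose maps $r: L \to L'$ and $i: L' \to L$ with $ir = t$ and $ri = \id$. Set $c' = (P \bx r)c$ and $e' = e(i \bx P)$. Then
$$ (P \bx e')(c' \bx P) = \theta = \id_P, \qquad (e' \bx L')(L' \bx c') = rti = \id_{L'}.$$
Consequently $\bigdot \bx P$ is left adjoint to $\bigdot \bx L'$, and is therefore exact. It follows that $a_{L,P}$ is an equivalence, so that $e: L \bx P \to U$ is an equivalence. The same argument for the reverse monoidal structure gives $P \bx L \simeq U$.
\end{proof}

\begin{remark}
For symmetric monoidal structures which are already known to preserve finite colimits, the relation between dualizability and invertibility of $\Sigma U$ is studied by Campion \cite{campion}.
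\end{remark}

\begin{lemma}\label{criterion}
In the situation of Proposition \ref{invert}, suppose that the natural transformation $b_{\bigdot,U}: \Sigma \to \bigdot \bx \Sigma U$ is an equivalence. Then $X \bx \bigdot$ is exact for every $X \in \calC$.
\end{lemma}

\begin{proof}
By (\ref{chain}) we have $b_{X \bx Y,U} = (X \bx b_{Y,U}) \circ b_{X,Y}$. Hence $b_{X,Y}$ is an equivalence for every $Y$.
\end{proof}

\begin{corollary}\label{genexact}
Let $\calC$ be a presentable stable $\infty$-category with a monoidal structure whose unit is a compact generator. Then $\bx$ is exact in each variable.
\end{corollary}

\begin{proof}
Since $0$ is a retract of $U$, the functors $\bigdot \bx 0$ and $0 \bx \bigdot$ are retracts of the identity, and so preserve colimits. They vanish on $U$, and therefore vanish identically. By Proposition \ref{invert}, $b_{\bigdot,U}$ is a transformation between self-equivalences of $\calC$. It is an equivalence at $U$, and therefore at every object. Now apply Lemma \ref{criterion} to $\bx$ and to its reverse.
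\end{proof}

\subsection{The Case of Spectra}\label{subspectra}

We now take $\calC = \Sp$, and assume of the unit only that it is nonzero.

\begin{proposition}\label{spexact}
Let $\bx$ be a monoidal structure on $\Sp$ with unit $U \not\simeq 0$. Then:
\begin{itemize}
\item[$(1)$] The monoidal structure is reduced.
\item[$(2)$] The ring $[U,U]$ is isomorphic to $\Z$.
\item[$(3)$] An endomorphism of $U$ which vanishes on homotopy groups is zero.
\item[$(4)$] The functor $\bx$ is exact in each variable.
\end{itemize}
\end{proposition}

Since $U$ is not known to generate $\Sp$, we need a substitute.

\begin{lemma}\label{rational}
Let $U$ be a nonzero spectrum, and let $j$ be a map of finite spectra such that $U \otimes j$ is an equivalence. Then $j$ induces an isomorphism on rational homology.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $U_{(p)} \not\simeq 0$. The finite $p$-local spectra annihilated by $U \otimes \bigdot$ form a thick subcategory. It contains the $p$-localized cofiber of $j$, but not $S_{(p)}$. Apply $(S4)$.
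\end{proof}

\begin{proof}[Proof of Proposition \ref{spexact}]
The functor $\bigdot \bx 0$ is a retract of the identity. By $(S1)$ it corresponds to a retract of $S$, so it is either zero or the identity. It annihilates $U$, so it is zero. Together with the reverse statement, this proves $(1)$. In particular, $f \bx g = 0$ whenever $f$ or $g$ is a zero map.

We next prove $(2)$. Let $A = U \oplus U$, with inclusions $\iota_1, \iota_2$ and projections $p_1, p_2$. Set
$$ c = \iota_1 \bx \iota_1 + \iota_2 \bx \iota_2 : U \to A \bx A, \qquad e = p_1 \bx p_1 + p_2 \bx p_2: A \bx A \to U.$$
Using only $(1)$ and the bilinearity of composition, we find that $(p_k \bx A)c = \iota_k$ and $e(\iota_k \bx \iota_l) = \delta_{kl}$. Therefore
$$ p_k (A \bx e)(c \bx A) \iota_l = e \circ \big( ((p_k \bx A)c) \bx \iota_l \big) = \delta_{kl},$$
so that $(A \bx e)(c \bx A) = \id_A$. By symmetry $(e \bx A)(A \bx c) = \id_A$. The functor $\bigdot \bx A$ is thus its own right adjoint. By $(S1)$ it has the form $\bigdot \otimes K$, where $K = S \bx A$. The spectrum $K$ is finite, because the right adjoint of $\bigdot \otimes K$ preserves colimits.

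Let $j: S \oplus S \to K$ and $q: K \to S \oplus S$ have components $S \bx \iota_k$ and $S \bx p_k$, so that $qj = \id$. Under $(S1)$, the map $j$ corresponds to the natural transformation $X \oplus X \to X \bx A$ with components $X \bx \iota_k$, which is an equivalence for $X = U$. By Lemma \ref{rational}, $jq$ induces the identity on $H_{\ast}(K;\Q)$.

For $f \in [U,U]$, let $s(f) \in \Z$ be the degree of $S \bx f: S \to S$. The function $s$ preserves products and the identity. Given $f,g \in [U,U]$, write $f+g = uv$, where $v = \iota_1 + \iota_2$ and $u = fp_1 + gp_2$. Since degrees can be computed in rational homology, $s(f+g)$ is the degree of
$$ (S \bx u)\, jq\, (S \bx v) = S \bx f + S \bx g.$$
Hence $s: [U,U] \to \Z$ is a ring homomorphism. By $(S1)$, the endomorphism $\bigdot \bx f$ of the identity functor is multiplication by $s(f)$. Evaluating at $U$, we get $f = s(f) \cdot \id_U$. This proves $(2)$.

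To prove $(3)$, suppose that a nonzero integer $n$ annihilates $\pi_{\ast} U$. A prime which does not divide $n$ then acts invertibly on $U$, which contradicts $(2)$.

It remains to prove $(4)$. By Proposition \ref{invert}, $\bigdot \bx \Sigma U$ is a self-equivalence of $\Sp$. By $(S1)$ and $(S3)$, the transformation $b_{\bigdot,U}$ is obtained by smashing with a map $b: S^1 \to S^m$, for some $m$. Since $b_{U,U}$ is an equivalence, so is $U \otimes b$. Lemma \ref{rational} shows that $m=1$. The degree of $b$ is then a unit of $[U,U] \simeq \Z$, so $b$ is an equivalence. We conclude by applying Lemma \ref{criterion} to $\bx$ and to its reverse.
\end{proof}

\section{Countable Coproducts}\label{seccount}

Infinite coproducts of copies of $U$ are not usually dualizable, so the method of \S \ref{secexact} says nothing about them. We now give a different argument, which takes place entirely in a triangulated category. After some preliminaries in \S \ref{subphantom}, we construct the diagonal pairing in \S \ref{subpair} and use it to treat countable coproducts in \S \ref{subsupport}.

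Throughout this section, $\Lambda$ is a commutative Noetherian ring and $\calT$ is a $\Lambda$-linear triangulated category (with $\Sigma$ also $\Lambda$-linear) which has small coproducts and a compact generator $G$. We write $\pi_n X = [\Sigma^n G, X]$, and we assume that each $\pi_n G$ is a finitely generated $\Lambda$-module. It follows that $[F,F']$ is finitely generated whenever $F$ and $F'$ are compact. The principal example is $\calT = \h\Sp$, with $\Lambda = \Z$ and $G = S$.

\subsection{Digression: Phantom Maps and Injective Objects}\label{subphantom}

\begin{definition}
A map $f: X \to Y$ in $\calT$ is {\it phantom} if $[F,X] \to [F,Y]$ vanishes for every compact object $F$. An object $Y$ is {\it pure-injective} if every phantom map with target $Y$ is zero.
\end{definition}

\begin{lemma}\label{pure}
\begin{itemize}
\item[$(1)$] Suppose that $\Lambda$ is countable. For every $X \in \calT$, the cone $X^{\ast}$ of the canonical map $\bigoplus_{\N} X \to \prod_{\N} X$ is pure-injective.
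\item[$(2)$] Suppose that $\Lambda$ is a complete local ring. Then every compact object of $\calT$ is pure-injective.
\end{itemize}
\end{lemma}

Both statements are translations of classical facts about modules. The first goes back to Balcerzyk, Hulanicki and Mycielski; see \cite{JL} for this circle of ideas.

\begin{proof}
For $Y \in \calT$, let $H_Y$ be the restriction of $[\bigdot, Y]$ to the category $\calT^c$ of compact objects. By a theorem of Krause \cite[Theorem 1.8]{krause}, $Y$ is pure-injective if and only if $H_Y$ is injective among additive functors from $(\calT^c)^{op}$ to abelian groups. By Baer's criterion, it suffices to extend to $H_F$ every map $\mu: M \to H_Y$, where $F$ is compact and $M \subseteq H_F$ is a subfunctor. That is, we need a common solution $y \in [F,Y]$ of the equations
\begin{equation}\label{system}
y \circ g = \mu(g), \qquad F' \in \calT^c, \quad g \in M(F') \subseteq [F',F].
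\end{equation}
Each single equation has a solution: if $F'' \stackrel{k}{\to} F' \stackrel{g}{\to} F$ is part of a triangle, then $\mu(g)k = \mu(gk) = 0$, so $\mu(g)$ factors through $g$. Finitely many equations can be combined into one by forming the direct sum of the objects $F'$. Thus every finite subsystem of (\ref{system}) is solvable.

In case $(2)$, the solutions of each equation form a coset of a submodule of the finitely generated module $[F,Y]$. A finitely generated module over a complete Noetherian local ring is linearly compact \cite{zelinsky}: a family of cosets of submodules with the finite intersection property has a common element. This proves $(2)$.

In case $(1)$, the groups of maps in $\calT^c$ are countable. Since $\calT^c$ is generated from $G$ by shifts, cones and retracts, it has countably many isomorphism classes. We may therefore list the equations as $y g_i = \mu(g_i)$, for $i \in \N$. For compact $F'$ we have $[F', X^{\ast}] = \prod_{\N} [F',X] / \bigoplus_{\N} [F',X]$. Represent $\mu(g_i)$ by a sequence $(y_{i,k})_k$, and let $(z^n_k)_k$ represent a solution of the equations with $i \leq n$. Choose $k_0 < k_1 < \cdots$ such that $z^n_k g_i = y_{i,k}$ whenever $i \leq n$ and $k \geq k_n$. Put $z_k = z^n_k$ for $k_n \leq k < k_{n+1}$, and $z_k = 0$ for $k < k_0$. The class of $(z_k)_k$ solves all of the equations.
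\end{proof}

The next construction is that of Brown and Comenetz \cite{BC}.

\begin{notation}\label{bc}
For an injective $\Lambda$-module $E$, let $I_E \in \calT$ represent the cohomological functor $X \mapsto \Hom_{\Lambda}(\pi_0 X, E)$. Note that $\pi_n I_E \simeq \Hom_{\Lambda}(\pi_{-n} G, E)$.
\end{notation}

\begin{lemma}\label{separate}
Let $E$ be an injective cogenerator for the category of $\Lambda$-modules. Put $I = I_E$ and $W = \bigoplus_{j \in \N} I$, with projections $q_j: W \to I$. Let $Y \in \calT$, and let $u_0, u_1, \ldots \in \pi_0 Y$ be elements such that the sum of the submodules $\Lambda u_j$ is direct. Then there is a map $h: Y \to W$ such that $q_j h u_j \neq 0$ whenever $u_j \neq 0$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is Noetherian, the module $E' = \bigoplus_{\N} E$ is injective. Since each $\pi_n G$ is finitely generated, the canonical map $W \to I_{E'}$ induces isomorphisms on all $\pi_n$, and is therefore an isomorphism. Thus $[Y,W] \simeq \Hom_{\Lambda}(\pi_0 Y, E')$, compatibly with the projections. Choose maps $\Lambda u_j \to E$, nonzero whenever $u_j \neq 0$, and extend their direct sum to a map $\pi_0 Y \to E'$.
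\end{proof}

\subsection{The Diagonal Pairing}\label{subpair}

For the rest of \S \ref{seccount} we fix an exact monoidal structure $\bx$ on $\calT$, and we assume that one of the following conditions holds:
\begin{itemize}
\item[$(A)$] The ring $\Lambda$ is countable, and every phantom map $U \to U$ is zero.
\item[$(B)$] The ring $\Lambda$ is complete local, and $U$ is compact.
\end{itemize}
In case $(A)$, the unit is not required to be compact or to be a generator.

\begin{notation}
Let $V = \bigoplus_{i \in \N} U$, with inclusions $\iota_i: U \to V$ and projections $p_i: V \to U$.
\end{notation}

\begin{proposition}\label{pairing}
There is a map $\epsilon: V \bx V \to U$ such that $\epsilon \circ (V \bx \iota_j) = p_j$ for every $j \in \N$.
\end{proposition}

This would be obvious if we knew that $V \bx V$ was a coproduct of copies of $U$ indexed by $\N \times \N$. The following weaker statement will be enough.

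\begin{lemma}\label{diagonal}
Let $F$ be compact, and let $y: F \to V \bx V$ be any map. Then $(p_k \bx p_k) y = 0$ for all but finitely many $k$.
\end{lemma}

\begin{proof}
Put $y_{ij} = (p_i \bx p_j) y \in [F,U]$. For fixed $j$, the $y_{ij}$ are the components of $(V \bx p_j) y: F \to V$. Since $F$ is compact, almost all of them vanish, and $(V \bx p_j) y = \sum_i \iota_i y_{ij}$. Similarly, for fixed $i$ almost all of the $y_{ij}$ vanish.

Suppose that $y_{kk} \neq 0$ for infinitely many $k$. Choosing elements one at a time, we can find an infinite set $J \subseteq \N$ such that $y_{jj} \neq 0$ for $j \in J$, while $y_{ij} = 0$ for distinct $i,j \in J$. Let $t: V \to U$ be the identity on the summands indexed by $J$, and zero on the others. For $j \in J$ we have
$$ p_j (t \bx V) y = t (V \bx p_j) y = \sum_{i \in J} y_{ij} = y_{jj} \neq 0.$$
The map $(t \bx V) y: F \to V$ then has infinitely many nonzero components, which is impossible.
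\end{proof}

\begin{proof}[Proof of Proposition \ref{pairing}]
Assume $(A)$. Let $d: V \bx V \to \prod_{\N} U$ have components $p_k \bx p_k$. By Lemma \ref{diagonal}, the composite of $d$ with $\prod_{\N} U \to U^{\ast}$ is phantom. By Lemma \ref{pure} this composite vanishes, so there is a map $d': V \bx V \to V$ with $p_k d' = p_k \bx p_k$ for all $k$. Let $\epsilon$ be the composite of $d'$ with the map $V \to U$ which is the identity on every summand. For each $i$ and $j$, the map
$$d'(\iota_i \bx \iota_j) - \delta_{ij} \iota_i: U \to V$$
is annihilated by every $p_k$, and is therefore phantom. Hence $\epsilon(\iota_i \bx \iota_j) - \delta_{ij}$ is a phantom endomorphism of $U$, and so vanishes. The maps $\epsilon(V \bx \iota_j)$ and $p_j$ thus agree on every summand of $V$, and are equal.

Now assume $(B)$. Let $m: \bigoplus_j V \to V \bx V$ have components $V \bx \iota_j$. Following $m$ by the maps $V \bx p_j$ gives the projections of $\bigoplus_j V$, so $[F,m]$ is injective for every compact $F$. In a triangle $N \to \bigoplus_j V \stackrel{m}{\to} V \bx V$, the first map is therefore phantom. Since $U$ is pure-injective by Lemma \ref{pure}, every map $\bigoplus_j V \to U$ extends over $m$. Apply this to the map with components $p_j$.
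\end{proof}

\subsection{Finiteness of Supports}\label{subsupport}

We continue to assume $(A)$ or $(B)$.

\begin{theorem}\label{countable}
The functor $\bx$ preserves countable coproducts in each variable.
\end{theorem}

Let $X = \bigoplus X_i$ be a coproduct with projections $r_i: X \to X_i$, and let $x \in \pi_0(X \bx Z)$. We refer to the elements $(r_i \bx Z) x \in \pi_0(X_i \bx Z)$ as the {\it coordinates} of $x$. Two things could go wrong: $x$ might have infinitely many nonzero coordinates, or it might be nonzero although all of its coordinates vanish. Both will be ruled out by the next lemma. Its proof, like that of Lemma \ref{diagonal}, is a diagonal argument of the kind familiar from Chase's work on maps from products to sums \cite{chase}.

\begin{lemma}\label{support}
For every $Z \in \calT$, an element $x \in \pi_0(V \bx Z)$ has only finitely many nonzero coordinates $x_j = (p_j \bx Z) x$.
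\end{lemma}

\begin{proof}
Let $W = \bigoplus_j I$ be as in Lemma \ref{separate}, with inclusions $w_j$ and projections $q_j$. Define $\gamma: W \to V \bx W$ by $\gamma w_j = \iota_j \bx w_j$. Checking on summands, we see that $(V \bx q_j) \gamma = (\iota_j \bx I) q_j$. Let $\rho$ be the composite
$$ V \bx W \xrightarrow{\, V \bx \gamma \,} V \bx V \bx W \xrightarrow{\, \epsilon \bx W \,} W,$$
where $\epsilon$ is the pairing of Proposition \ref{pairing}. Then
\begin{equation}\label{rho}
q_j \rho = (\epsilon \bx I)(V \bx \iota_j \bx I)(V \bx q_j) = p_j \bx q_j.
\end{equation}

Define $\Delta: V \to V \bx V$ by $\Delta \iota_i = \iota_i \bx \iota_i$, so that $(p_j \bx V) \Delta = \iota_j p_j$. Put $Y = V \bx Z$ and $y = (\Delta \bx Z) x \in \pi_0(V \bx Y)$. The coordinates of $y$ are
$$ u_j = (p_j \bx Y) y = (\iota_j \bx Z) x_j \in \pi_0 Y.$$
They lie in the images of the pairwise orthogonal idempotents $\iota_j p_j \bx Z$, so the sum of the submodules $\Lambda u_j$ is direct. Moreover, $u_j \neq 0$ whenever $x_j \neq 0$, since $(p_j \bx Z) u_j = x_j$. Choose $h: Y \to W$ as in Lemma \ref{separate}, and consider the element $w = \rho (V \bx h) y \in \pi_0 W$. By (\ref{rho}),
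$$ q_j w = (p_j \bx q_j h) y = q_j h u_j,$$
which is nonzero whenever $x_j \neq 0$. Since $G$ is compact, $q_j w = 0$ for almost all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
Let $X = \bigoplus_{i \in \N} X_i$, with inclusions $m_i$ and projections $r_i$. Since we may replace $Z$ by its shifts, it is enough to show that the map
$$ \kappa: \bigoplus_i \pi_0(X_i \bx Z) \to \pi_0(X \bx Z)$$
is bijective for every $Z$. It is injective, since an element of its source can be recovered from the coordinates of its image. Define $\alpha, \beta: X \to V \bx X$ by
$$ \alpha m_i = \iota_i \bx m_i, \qquad \beta m_i = (\iota_0 + \cdots + \iota_i) \bx m_i.$$
Checking on summands, we obtain
$$ (p_j \bx X) \alpha = m_j r_j, \qquad (p_j \bx X) \beta = \id_X - \sum_{i<j} m_i r_i.$$

Let $x \in \pi_0(X \bx Z)$. Apply Lemma \ref{support} to the element $(\alpha \bx Z) x$ of $\pi_0(V \bx (X \bx Z))$. We find that $(m_j r_j \bx Z) x = 0$ for almost all $j$, so that $x$ has only finitely many nonzero coordinates. After subtracting an element of the image of $\kappa$, we may assume that all coordinates of $x$ vanish. Every coordinate of $(\beta \bx Z) x \in \pi_0(V \bx (X \bx Z))$ is then equal to $x$. A second application of Lemma \ref{support} gives $x = 0$.
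\end{proof}

\section{Uniqueness of Monoidal Structures}\label{secunique}

In \S \ref{suball} we pass from countable to arbitrary coproducts, assuming that the unit is a compact generator. In \S \ref{submain} we verify this assumption for spectra and prove the main theorem. Module categories are treated in \S \ref{submodules}, where we also give examples showing that some hypothesis on the unit is needed.

\subsection{Arbitrary Coproducts}\label{suball}

\begin{definition}\label{admissible}
An object $U$ of a triangulated category with small coproducts (or of a presentable stable $\infty$-category) is an {\it admissible generator} if:
\begin{itemize}
\item[$(1)$] It is a compact generator.
\item[$(2)$] The ring $\Lambda = [U,U]$ is commutative and Noetherian, and is either countable or complete local.
\item[$(3)$] Each $[\Sigma^n U, U]$ is a finitely generated $\Lambda$-module.
\end{itemize}
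\end{definition}

\begin{theorem}\label{allsums}
Let $\calT$ be a triangulated category with small coproducts, equipped with an exact monoidal structure whose unit is an admissible generator. Then $\bx$ preserves small coproducts in each variable.
\end{theorem}

The natural transformations $f \bx \bigdot$, for $f \in \Lambda$, make $\calT$ into a $\Lambda$-linear triangulated category. We are therefore in the setting of \S \ref{seccount}, with $G = U$. A phantom map out of a compact object is zero, so one of the conditions $(A)$, $(B)$ holds, and Theorem \ref{countable} applies. The remaining point is that homotopy groups are detected by objects built from countably many cells.

\begin{lemma}\label{good}
In the situation of Theorem \ref{allsums}, let $E$ be the injective hull of $\Lambda/\mathfrak{m}$ for a maximal ideal $\mathfrak{m}$. For every set $J$, the canonical map $\bigoplus_J I_E \to (\bigoplus_J U) \bx I_E$ is an isomorphism.
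\end{lemma}

\begin{proof}
Let $\calT_0$ consist of those $Y \in \calT$ for which $\bigoplus_J Y \to (\bigoplus_J U) \bx Y$ is an isomorphism. This is a triangulated subcategory containing $U$. It is closed under countable coproducts, by Theorem \ref{countable} applied in the second variable.

We claim that $\calT_0$ contains every $Y$ whose homotopy groups are countably generated over $\Lambda$. Since $\Lambda$ is Noetherian, countably generated modules are closed under submodules, quotients and extensions. Choose a map $Y_0 \to Y$ which is surjective on $\pi_{\ast}$, where $Y_0$ is a countable coproduct of shifts of $U$. Given a map $Y_k \to Y$ with $\pi_{\ast} Y_k$ countably generated, form $Y_{k+1}$ by coning off a countable set of generators for the kernel of $\pi_{\ast} Y_k \to \pi_{\ast} Y$, and extend the map to $Y_{k+1}$. Each $Y_k$ lies in $\calT_0$, hence so does their homotopy colimit, which is isomorphic to $Y$. This proves the claim.

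By \cite{matlis}, $E$ is the union of its submodules $\Hom_{\Lambda}(\Lambda/\mathfrak{m}^k, E)$, each of which has finite length. The module $\pi_n I_E = \Hom_{\Lambda}(\pi_{-n} U, E)$ embeds in a finite power of $E$, and so is countably generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allsums}]
Suppose that some functor $\bigdot \bx Z$ fails to preserve a coproduct $X = \bigoplus_{i < \lambda} X_i$, and choose such an example with the cardinal $\lambda$ as small as possible. Then $\lambda$ is infinite. Write $m_i: X_i \to X$ for the inclusions. After shifting $Z$, we can find an element $x \in \pi_0(X \bx Z)$ which is not in the image of $\bigoplus_i \pi_0(X_i \bx Z)$. Projecting $X$ onto its countable subcoproducts and using Theorem \ref{countable}, we see that $x$ has only finitely many nonzero coordinates. We may therefore assume that $x \neq 0$ and that all coordinates of $x$ vanish.

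For $j < \lambda$, let $P_j: X \to X$ be the projection onto $\bigoplus_{i<j} X_i$. This coproduct has fewer than $\lambda$ terms, so the minimality of $\lambda$ gives $(P_j \bx Z) x = 0$.

Choose a maximal ideal $\mathfrak{m}$ containing the annihilator of $x$, and let $E$ be the injective hull of $\Lambda/\mathfrak{m}$. Extending the map $\Lambda x \to \Lambda/\mathfrak{m} \subseteq E$, we obtain a map $\phi: X \bx Z \to I_E$ with $\phi x \neq 0$. Let $V_{\lambda} = \bigoplus_{i < \lambda} U$, with inclusions $\iota_i$, and define $\alpha: X \to V_{\lambda} \bx X$ by $\alpha m_i = \iota_i \bx m_i$. Let $t_j: V_{\lambda} \to U$ be the identity on the summands with $i \geq j$, and zero on the others. Then $(t_j \bx X) \alpha = \id_X - P_j$. The element
$$ y = (V_{\lambda} \bx \phi)(\alpha \bx Z) x \in \pi_0(V_{\lambda} \bx I_E)$$
therefore satisfies
$$ (t_j \bx I_E) y = \phi \circ ((\id_X - P_j) \bx Z) \circ x = \phi x \neq 0$$
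for every $j < \lambda$. On the other hand, Lemma \ref{good} shows that $y$ is a finite sum of elements of the form $(\iota_i \bx I_E) y_i$. If $j$ exceeds all of the indices in this sum, then $(t_j \bx I_E) y = 0$. This is a contradiction.
\end{proof}

\begin{warning}
Theorem \ref{allsums} shows that every exact monoidal structure on the triangulated category $\h\Sp$ with unit $S$ preserves coproducts. It does not identify such a structure with the smash product. The uniqueness statements below concern monoidal structures on $\infty$-categories.
\end{warning}

\subsection{Monoidal Structures on Spectra}\label{submain}

We can now state our main result precisely.

\begin{theorem}\label{main}
Let $1 \leq k \leq \infty$, and let $\bx$ be an $E_k$-monoidal structure on the $\infty$-category $\Sp$ whose unit $U$ is nonzero. Then:
\begin{itemize}
\item[$(1)$] The unit $U$ is equivalent to $S^n$ for some $n \in \Z$.
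\item[$(2)$] The functor $\bx$ preserves small colimits in each variable.
\item[$(3)$] The space of $E_k$-monoidal equivalences $(\Sp, \otimes) \to (\Sp, \bx)$ is contractible. In particular, such an equivalence exists.
\end{itemize}
\end{theorem}

To identify the unit we use a standard finiteness criterion, whose proof we include.

\begin{lemma}\label{finite}
Let $U$ be a spectrum such that every map from $U$ to a countable coproduct factors through a finite subcoproduct. Then $U$ is finite.
\end{lemma}

\begin{proof}
The functor $[U, \bigdot]$ preserves countable coproducts, and hence sequential colimits. Since $U$ is the colimit of the spectra $\tau_{\geq -n} U$, it is a retract of one of them, so $U$ is bounded below.

For a divisible group $D$ we have $[U, \Sigma^n HD] = \Hom(H_n(U;\Z), D)$. If $H_n(U;\Z) \neq 0$ for infinitely many $n$, we obtain a map
$$U \to \prod_{n} \Sigma^n H(\Q/\Z) \simeq \bigoplus_n \Sigma^n H(\Q/\Z)$$
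with infinitely many nonzero components, contrary to hypothesis. Suppose next that some $H_n(U;\Z)$ is not finitely generated. It then contains a strictly increasing sequence of subgroups $B_0 \subset B_1 \subset \cdots$; let $B$ be their union. Choose nonzero homomorphisms $B/B_i \to \Q/\Z$. Together they define a map $B \to \bigoplus_i \Q/\Z$, which extends to $H_n(U;\Z)$ because its target is divisible. The resulting map $U \to \bigoplus_i \Sigma^n H(\Q/\Z)$ again has infinitely many nonzero components. So the total homology of $U$ is finitely generated, and $(S5)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions $(1)$ and $(2)$ concern only the underlying monoidal structure. By Proposition \ref{spexact}, $\bx$ is exact in each variable, and condition $(A)$ of \S \ref{subpair} holds for $\calT = \h\Sp$, $\Lambda = \Z$ and $G = S$. By Theorem \ref{countable}, $\bx$ preserves countable coproducts in each variable.

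For any spectrum $X$, we claim that the function
$$ [U,X] \to [S, X \bx S], \qquad f \mapsto f \bx S$$
is injective. Indeed, $f \bx \bigdot$ is a natural transformation from the identity to the exact functor $X \bx \bigdot$. By $(S2)$, it is determined up to homotopy by its value at $S$, and its value at $U$ is $f$.

Now let $f: U \to X = \bigoplus_{i \in \N} X_i$ be any map, and let $P_j: X \to X$ be the projection onto the first $j$ summands. The map $f \bx S: S \to X \bx S \simeq \bigoplus_i (X_i \bx S)$ factors through a finite subcoproduct, so $(P_j f) \bx S = f \bx S$ for large $j$. By the claim, $P_j f = f$. Lemma \ref{finite} shows that $U$ is finite. Applying $(S1)$ to the exact functor $\bigdot \bx S$, we obtain
$$ S \simeq U \bx S \simeq U \otimes (S \bx S).$$
Assertion $(1)$ now follows from $(S3)$.

By $(1)$ and $(S5)$, $U$ is an admissible generator. Theorem \ref{allsums} shows that $\bx$ preserves small coproducts in each variable. An exact functor which preserves small coproducts preserves small colimits, so this proves $(2)$.

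Assertion $(3)$ follows from $(1)$ and $(2)$ by Lurie's argument. By $(2)$, the $E_k$-monoidal $\infty$-category $(\Sp, \bx)$ is an $E_k$-algebra in the symmetric monoidal $\infty$-category of presentable stable $\infty$-categories and colimit-preserving functors. The unit of the latter is $\Sp$, so its initial $E_k$-algebra is $(\Sp, \otimes)$; see \cite[Propositions 4.8.2.18 and 3.2.1.8]{HA}. The space of colimit-preserving $E_k$-monoidal functors $(\Sp, \otimes) \to (\Sp, \bx)$ is therefore contractible. Any such functor carries $S$ to $S^n$, and is an equivalence by $(S1)$. Conversely, every equivalence preserves colimits.
\end{proof}

By the {\it space of $E_k$-monoidal structures on $\Sp$} we mean the space of pairs consisting of an $E_k$-monoidal $\infty$-category $\calC$ and an equivalence of $\infty$-categories $\calC \simeq \Sp$.

\begin{corollary}
For $1 \leq k \leq \infty$, passage to the unit object is a homotopy equivalence from the space of $E_k$-monoidal structures on $\Sp$ with nonzero unit to the space $\Pic(\Sp) \simeq \Z \times BGL_1(S)$ of invertible spectra. In particular, the space of $E_k$-monoidal structures with a given identification $U \simeq S$ is contractible, and every monoidal structure with nonzero unit has an essentially unique symmetric refinement.
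\end{corollary}

\begin{proof}
By Theorem \ref{main}, the $E_k$-monoidal $\infty$-categories $\calC$ which occur form a contractible space. The space of pairs is therefore the space of self-equivalences of $\Sp$, which $(S1)$ identifies with $\Pic(\Sp)$ by evaluation at $S$.
\end{proof}

\begin{example}
The hypothesis $U \not\simeq 0$ cannot be removed, and uniqueness fails even among structures with unit $0$. One such structure is the direct sum. For another, identify $\Sp$ with the $\infty$-category of spectra containing $S$ as a retract, by means of the functor $X \mapsto S \oplus X$. The smash product of such retract diagrams corresponds to a symmetric monoidal structure with $X \bx Y \simeq X \oplus Y \oplus (X \otimes Y)$. This is not equivalent to the direct sum, since $S \bx S \not\simeq S \oplus S$.
\end{example}

\subsection{Application: Modules over Ring Spectra}\label{submodules}

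\begin{theorem}\label{modules}
Let $\calC$ be a presentable stable $\infty$-category with an admissible generator $U$, and let $1 \leq k \leq \infty$. Every $E_k$-monoidal structure on $\calC$ with unit $U$ preserves small colimits in each variable. Consequently, $(\calC, \bx)$ is equivalent to $(\Mod_R, \otimes_R)$, where $R$ is an $E_{k+1}$-ring whose underlying $E_1$-ring is $\End(U)$.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary \ref{genexact} and Theorem \ref{allsums}. For the second, we apply \cite[Propositions 7.1.2.6 and 7.1.2.7]{HA}: a presentable stable $E_k$-monoidal $\infty$-category whose product preserves colimits in each variable and whose unit is a compact generator is the $\infty$-category of right modules over an $E_{k+1}$-ring.
\end{proof}

\begin{example}
Theorem \ref{modules} applies to $\calC = \Mod_R$ and $U = R$ when $R$ is $S_{(p)}$, $MU$, $KU$, or a Lubin-Tate spectrum. It also applies to the derived $\infty$-category $\calD(\Lambda)$ of a commutative Noetherian ring $\Lambda$ which is countable or complete local, such as a finitely generated $\Z$-algebra or an arbitrary field. A discrete $E_{k+1}$-ring is the same as a commutative ring \cite[Proposition 7.1.3.18]{HA}. So every $E_k$-monoidal structure on $\calD(\Lambda)$ with unit $\Lambda$ is equivalent to the derived tensor product.
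\end{example}

Neither exactness nor continuity is a formal consequence of having a nonzero compact unit.

\begin{example}
Regard $\Sp \times \Sp$ as the quotient of $\N$-graded spectra by those concentrated in degrees $\geq 2$. It has a symmetric monoidal structure which sends $(X,M)$ and $(Y,N)$ to $(X \otimes Y, (X \otimes N) \oplus (M \otimes Y))$, and the first projection is symmetric monoidal. Pull this projection back along the symmetric monoidal functor $X \mapsto X \otimes X$. We obtain a symmetric monoidal structure on $\Sp \times \Sp$ with
$$ (X,M) \bx (Y,N) \simeq \big( X \otimes Y, \; (X^{\otimes 2} \otimes N) \oplus (M \otimes Y^{\otimes 2}) \big).$$
Its unit $(S,0)$ is compact, but $\bx$ is not additive.
\end{example}

\begin{example}
The exact endofunctors of $\Sp$ which preserve $\omega_1$-filtered colimits form a presentable stable $\infty$-category, in which colimits are computed pointwise. Composition is a monoidal structure which is exact in each variable, and its unit is compact by $(S2)$. However, if $\Phi(X) = \prod_{\N} X$, then $\Phi \circ \bigdot$ does not preserve the coproduct $\bigoplus_{\N} \id$.
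\end{example}

\begin{remark}
We do not know whether Theorem \ref{modules} holds for every compact generator, without conditions $(2)$ and $(3)$ of Definition \ref{admissible}. By Corollary \ref{genexact}, only the preservation of infinite coproducts is in question.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} Brown, E.H. and M. Comenetz. {\it Pontrjagin duality for generalized homology and cohomology theories.} Amer. J. Math. 98 (1976), 1--27.

\bibitem{campion} Campion, T. {\it Free duals and a new universal property for stable equivariant homotopy theory.} arXiv:2302.04207.

\bibitem{chase} Chase, S. {\it On direct sums and products of modules.} Pacific J. Math. 12 (1962), 847--854.

\bibitem{FLK} Foltz, F., Lair, C. and G.M. Kelly. {\it Algebraic categories with few monoidal biclosed structures or none.} J. Pure Appl. Algebra 17 (1980), 171--177.

\bibitem{GGN} Gepner, D., Groth, M. and T. Nikolaus. {\it Universality of multiplicative infinite loop space machines.} Algebr. Geom. Topol. 15 (2015), 3107--3153.

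\bibitem{HMS} Hopkins, M., Mahowald, M. and H. Sadofsky. {\it Constructions of elements in Picard groups.} Contemp. Math. 158 (1994), 89--126.

\bibitem{HS} Hopkins, M. and J. Smith. {\it Nilpotence and stable homotopy theory II.} Ann. of Math. 148 (1998), 1--49.

\bibitem{hovey} Hovey, M. {\it Additive closed symmetric monoidal structures on $R$-modules.} J. Pure Appl. Algebra 215 (2011), 789--805.

\bibitem{HPS} Hovey, M., Palmieri, J. and N. Strickland. {\it Axiomatic stable homotopy theory.} Mem. Amer. Math. Soc. 128 (1997), no. 610.

\bibitem{JL} Jensen, C.U. and H. Lenzing. {\it Model Theoretic Algebra.} Gordon and Breach, 1989.

\bibitem{krause} Krause, H. {\it Smashing subcategories and the telescope conjecture: an algebraic approach.} Invent. Math. 139 (2000), 99--133.

\bibitem{DAG2} Lurie, J. {\it Derived Algebraic Geometry II: Noncommutative Algebra.} arXiv:math/0702299.

\bibitem{HA} Lurie, J. {\it Higher Algebra.} Version of September 2017.

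\bibitem{maclane} Mac Lane, S. {\it Categories for the Working Mathematician.} Second edition, Springer-Verlag, 1998.

\bibitem{matlis} Matlis, E. {\it Injective modules over Noetherian rings.} Pacific J. Math. 8 (1958), 511--528.

\bibitem{neeman} Neeman, A. {\it Triangulated Categories.} Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem{shipley} Shipley, B. {\it Monoidal uniqueness of stable homotopy theory.} Adv. Math. 160 (2001), 217--240.

\bibitem{zelinsky} Zelinsky, D. {\it Linearly compact modules and rings.} Amer. J. Math. 75 (1953), 79--90.

\end{thebibliography}
\end{document}
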